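# Minimal models for closed geodesics on surfaces, and three geodesics that force every link

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all flat links of closed geodesics that are forced by a system $\Gamma$ of disjoint simple closed geodesics cutting a closed surface into discs and hyperbolic pieces. They are exactly the flat links of closed geodesics of one explicit metric. We deduce that three disjoint discs with geodesic boundary on $S^2$ force periodic orbits of every knot and link type in the unit tangent bundle. All link types also occur on $\delta$-pinched convex surfaces, for each $\delta<1/4$.

## 1. Introduction

Let $M$ be a closed connected oriented surface, and let $\Omega$ be the space of oriented unparametrized $C^2$ immersed closed curves in $M$. A smooth metric $g$ defines a length functional $L$ on $\Omega$. Its critical points are the closed geodesics, and its gradient flow is curve shortening. A prime closed geodesic is never tangent to itself or to a different geodesic, so closed geodesics have topological types much finer than their homotopy classes.

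*Flat links.* Fix a finite set $\Gamma$ of closed curves. An $n$-tuple in $\Omega^n$ is a *flat link* relative to $\Gamma$ if its components have no tangencies with themselves, with each other, or with $\Gamma$. A *flat link type* is a path component of the space of flat links. The tangent vectors of a flat link form a link in $T^1M$, whose isotopy class depends only on the flat link type.

*Forcing.* Let $\mathcal M_\Gamma$ be the set of smooth metrics for which the curves of $\Gamma$ are geodesics. A flat link type is *forced* by $\Gamma$ if it contains a link of closed $g$-geodesics for every $g\in\mathcal M_\Gamma$.

Angenent [3] asked how many closed geodesics of a given type must exist. He introduced a Conley index whose nontriviality guarantees one, and used it to find $(p,q)$ satellites of a simple closed geodesic on $S^2$. He left open the computation of the index for general types. We answer his question, for all flat link types at once, for a large class of $\Gamma$.

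**1.1. Minimal models.** Call $\Gamma$ *admissible* if it consists of disjoint smooth simple closed curves, each component of $M\setminus\Gamma$ is a disc or has negative Euler characteristic, and not all components are discs. The *itinerary* of a curve, defined in §2.2, records the homotopy classes of its arcs between the discs and one integer for each passage through a disc.

**Theorem 1.1.** *For every admissible $\Gamma$ there is a metric $g_0\in\mathcal M_\Gamma$ with the following properties.*

(a) *The prime oriented closed geodesics of $g_0$, other than the curves of $\Gamma$, correspond bijectively to the primitive itineraries.*

(b) *The type of every flat link of closed $g_0$-geodesics is forced by $\Gamma$.*

*Thus the least number of geodesic links in a flat link type, over all $g\in\mathcal M_\Gamma$, is $0$ or $1$, and $g_0$ attains this minimum for all types simultaneously.*

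No nondegeneracy or rotation number condition is imposed on $g$. The metric $g_0$ plays the role that a pseudo-Anosov map plays in its isotopy class [5].

**1.2. Every link.** Call a metric on $S^2$ *universal* if every oriented link in $T^1S^2\cong\mathbb{RP}^3$ is isotopic to infinitely many links of periodic orbits of the geodesic flow. The lifted flow on $S^3$ then contains all classical knots and links.

**Theorem 1.2.** *Every smooth metric on $S^2$ with three simple closed geodesics bounding disjoint closed discs is universal. In particular, a $C^0$ open and dense set of metrics on $S^2$ consists of universal metrics.*

The hypothesis is sharp. A disjoint system of simple closed curves that contains no such triple is isotopic to a system of geodesic parallels on a sphere of revolution. There every periodic orbit lies on a Heegaard torus.

The hypothesis of Theorem 1.2 cannot hold in positive curvature, but its conclusion can. For the equator of a sphere of revolution, of radius $R$ and Gauss curvature $K$, the inverse rotation number of [3] is $\rho=R\sqrt K$.

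**Theorem 1.3.** *Let $g_*$ be a positively curved sphere of revolution whose equator has $\rho<1/2$. Every $C^\infty$ neighborhood of $g_*$ contains a nonempty open set in which the universal metrics are residual. In particular, for each $\delta<1/4$ there are universal $\delta$-pinched metrics.*

This applies to every prolate spheroid with axis ratio greater than $2$.

**1.3. Earlier work.** Under the hypothesis of Theorem 1.2, Denvir and MacKay [8] proved that the topological entropy is positive. This was extended to Reeb flows in [2]. Our $g_0$ is a metric of the kind introduced by Donnay [9] and Burns–Gerber [6]. The idea of evaluating Angenent's index with such a metric is due to Alves and Mazzucchelli [1], whose work is the closest to ours. They showed in this way that certain infinite families of flat knot types are forced by a contractible simple closed geodesic.

Flows containing all links were discovered by Ghrist [12]; see also [14]. Etnyre and Ghrist [10] constructed such a Reeb flow on $S^3$. Ghrist and Kin [13] showed that transversality to certain fibrations forces all links. Our use of twists of opposite signs comes from Ghrist's argument, although we need no template theory.

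In the other direction, all links of periodic orbits of a right-handed flow are fibered [15]. Right-handedness was proved for $0.7225$-pinched spheres in [11], and the recent preprint [18] obtains it under strict $1/4$-pinching. In view of that result, the constant $1/4$ in Theorem 1.3 is optimal.

We do not treat systems $\Gamma$ with crossings, and we prove universality only on the sphere.

**Contents.** 1. Introduction. 2. The model metric. 3. Curve shortening. 4. Fronts and braids. 5. Existence theorems for closed geodesics.

## 2. The model metric

Let $\Gamma$ be admissible. Let $D_1,\dots,D_d$ be the closures of the disc components of $M\setminus\Gamma$, and let $F$ be the complement of their interiors.

**2.1. Construction.** Give $F$ a hyperbolic metric in which the curves of $\Gamma$ are geodesics and all boundary curves have the same length. In a thin collar of $\partial F$ this metric is $ds^2+r(s)^2d\varphi^2$, where $s$ is the distance to $\partial F$. Modify $r$ near $s=0$ so that $r''>0$ for $s>0$ and $r-a$ vanishes to infinite order at $0$, where $a=r(0)>0$. The curvature remains negative in the interior of $F$.

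On each $D_i$ use the metric
$$ds^2+a^2\sin^2\theta(s)\,d\varphi^2,\qquad 0\le s\le s_0 .$$
Here $\theta$ is concave, $\theta'>0$ on $[0,s_0)$, $\theta=s/a$ near $0$, and $\theta-\pi/2$ vanishes to infinite order at $s_0$. The result is a smooth metric $g_0\in\mathcal M_\Gamma$.

A geodesic meeting the interior of $D_i$ has Clairaut constant $c\in(-a,a)$. It enters and leaves $D_i$ transversally. Let $\Theta(c)$ be the change of $\varphi$ modulo $2\pi$ during this passage, lifted to a smooth real function with $\Theta(0)=\pi$. Then $\Theta(-c)=2\pi-\Theta(c)$.

**Lemma 2.1.** *$\Theta:(-a,a)\to\mathbb R$ is onto, and $\Theta'>0$.*

*Proof.* Regard $w=1/(a\theta')$ as a function of $\theta$. It is nondecreasing, is at least $1$, and tends to $\infty$ as $\theta\to\pi/2$. Comparing Clairaut's integral with that of the round hemisphere gives, for $c>0$,
$$\Theta(c)=\int_0^\pi w(\theta)\,d\phi,\qquad \cot\theta=\frac{\sqrt{a^2-c^2}}{c}\,\sin\phi .$$
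Since $\partial\theta/\partial c>0$, Fatou's lemma gives $\Theta'(c)>0$, and also $\Theta(c)\to\infty$ as $c\to a$. For small $c$ we have $w\ge2$ on a set of $\phi$ of measure at least a constant times $c$. Hence $\Theta'(0)>0$. Negative $c$ follow by symmetry. ∎

**2.2. Itineraries.** Identify $D_i$ with a Euclidean disc, using $(s,\varphi)$ as polar coordinates. Consider an immersed arc in $D_i$ meeting the boundary only at its ends, transversally. Its *sweep* is the total turning of its tangent plus the two angles in $(0,\pi)$ that the tangent makes with $\partial_\varphi$ at the ends. The sweep depends continuously on the arc and is congruent to $\varphi_{\rm out}-\varphi_{\rm in}$ modulo $2\pi$. For a $g_0$-geodesic it equals $\Theta(c)$.

Homotopies of arcs in $F$ will allow the ends to slide along $\partial F$. An arc is *essential* if it cannot be homotoped into $\partial F$. In each class $e$ of essential oriented arcs, choose a reference arc and real values of $\varphi$ at its ends. By continuation, every arc in $e$ acquires real end angles. These are well defined, because a lift of the arc joins two different boundary lines of $\widetilde F$, and no nontrivial deck transformation preserves both.

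Suppose a closed curve transverse to $\Gamma$ consists of essential arcs in $F$, of classes $e_1,\dots,e_m$, alternating with arcs in discs. Let $u_j,w_j$ be the initial and final angles of the $j$th arc in $F$. The following arc has sweep
$$2\pi k_j+u_{j+1}-w_j,\qquad k_j\in\mathbb Z .$$
The *itinerary* of the curve is the cyclic word $(e_1,k_1,\dots,e_m,k_m)$. Any such word is allowed, provided that $e_{j+1}$ starts at the disc where $e_j$ ends.

For a curve in the interior of $F$, the itinerary is its free homotopy class in $F$. We require this class to be nontrivial and not a multiple of a curve of $\Gamma$. Other curves have no itinerary. An itinerary is *primitive* if it is not a proper power. Itineraries do not change under deformations through immersed curves transverse to $\Gamma$.

**Lemma 2.2.** *Every closed $g_0$-geodesic that does not cover a curve of $\Gamma$ has an itinerary. Each itinerary belongs to exactly one closed $g_0$-geodesic, and this geodesic is nondegenerate.*

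*Proof.* The interior of $F$ is negatively curved, its boundary is geodesic, and no geodesic stays in the interior of a disc. This gives the first assertion, and the second for free homotopy classes.

Given a word, define $H$ by $H'(\Theta(c))=c$. By Lemma 2.1, $H$ is a convex function on $\mathbb R$ with a minimum. Let $d_j(u,w)$ be the length of the geodesic arc in $e_j$ with end angles $u,w$. It is the distance between points on two boundary lines of $\widetilde F$, so it is proper. Its Hessian is positive definite by the second variation formula. The function
$$\sum_j d_j(u_j,w_j)+H(2\pi k_j+u_{j+1}-w_j)\tag{1}$$
therefore has exactly one critical point, which is nondegenerate.

The critical point equations say that the Clairaut constants match at all junctions. So critical points correspond to closed geodesics with the given itinerary. A periodic normal Jacobi field gives a null vector of the Hessian of (1). It therefore vanishes at both ends of an arc in $F$, and hence identically. ∎

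**Lemma 2.3.** *Let $\mathcal B$ be the type of a flat link $\alpha$ of closed $g_0$-geodesics. Then:*

(H1) *The components of links in $\overline{\mathcal B}$ have lengths bounded away from zero, and none covers a curve of $\Gamma$.*

(H2) *If $\beta\in\overline{\mathcal B}$ is transverse to $\Gamma$, then no component of $\beta$ is a multiple cover, and no two agree up to orientation.*

*Proof.* A curve with an itinerary cannot lie in a small ball, or in a thin annulus around a curve of $\Gamma$. This gives (H1). In (H2), $\beta$ has the same itineraries as nearby elements of $\mathcal B$, hence as $\alpha$. By uniqueness in Lemma 2.2, a multiple cover or a coincidence in $\beta$ would produce one in $\alpha$. ∎

## 3. Curve shortening

The index in [3] is defined for a single curve. We give a direct argument for links, modeled on [3, §§6–7].

**3.1. Properties of the flow.** Let $\Phi_g^t$ denote curve shortening, acting on each component. For $g\in\mathcal M_\Gamma$ the curves of $\Gamma$ are stationary. We use the following results.

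(C1) [3, §3.1, Lemmas 3.1 and 3.2]. The flow is a continuous local semiflow, and it strictly decreases length except at geodesics. A solution defined for all time converges along a subsequence to a closed geodesic. Solutions with uniformly bounded length and curvature on $[0,1]$ form a $C^2$ precompact family at time $1$.

(C2) [3, §3.4]. A solution that is not a multiple cover has self-tangencies only at a discrete set of positive times. Its number of self-crossings drops at each such time. The same holds for the crossings of two solutions that do not cover a common solution.

(C3) [3, Lemmas 5.1, 5.3 and 5.4]. Consider subloops of a flat knot that bound immersed discs with a convex corner. These discs can be continued along any path of flat knots. A solution that becomes singular without shrinking to a point has such discs of arbitrarily small area. There is $\varepsilon(g)>0$ such that a disc of area at most $\varepsilon(g)$ loses area at rate at least $\pi/2$, as long as the solution remains a flat knot.

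For a flat link $\beta$, let $\lambda_g(\beta)\in[0,\infty]$ be the infimum of the areas of these discs over all components. Under continuation, the area of a disc changes by the signed area swept by its boundary. Hence $\lambda_g$ is continuous on each flat link type. The functions $\lambda_g$ for two metrics agree up to a bounded factor.

**3.2. The exit time.** Let $\mathcal B$ be a flat link type satisfying (H1) and (H2). Let $\nu$ be the total number of crossings of its elements, including crossings with $\Gamma$. Let $\mathcal E$ be the set of points of $\overline{\mathcal B}$ that are limits of flat links with fewer than $\nu$ crossings. Put
$$X=\mathcal B\cup\mathcal E,\qquad A(g,\varepsilon)=\mathcal E\cup\{\beta\in\mathcal B:\lambda_g(\beta)\le\varepsilon\}.$$
The space $X$ does not depend on the metric.

**Lemma 3.1.** *Let $g\in\mathcal M_\Gamma$ and $0<\varepsilon<\varepsilon(g)$. Let $\tau(\beta)\in[0,\infty]$ be the first time at which the orbit of $\beta\in X$ lies in $A=A(g,\varepsilon)$. The orbit exists and stays in $X$ up to that time, and $\tau$ is continuous. If $\tau(\beta)=\infty$, the orbit converges along a subsequence to a link of closed geodesics in $\mathcal B$.*

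*Proof.* By (C2), an orbit starting in $\mathcal B$ can first leave $\mathcal B$ only at a point of $\mathcal E$. By (H1) and (C3), it reaches $A$ before it can become singular. This proves the first assertion. Since $\mathcal B\setminus A$ is open, $\tau$ is lower semicontinuous.

If an orbit first meets $A$ at a point of $\mathcal B$, then immediately afterwards it lies in the open set $\mathcal B\cap\{\lambda_g<\varepsilon\}$. So do nearby orbits.

Suppose instead that it first meets $A$ at $\beta'\in\mathcal E$. We claim that $\Phi_g^t\beta'\notin\overline{\mathcal B}$ for some arbitrarily small $t>0$. Otherwise (H1) and (C2) make $\Phi_g^t\beta'$ transverse to $\Gamma$ for some small $t$. By (H2) and (C2) it is a flat link slightly later, and then it belongs to the open set $\mathcal B$. Thus some flat link near $\beta'$ with fewer than $\nu$ crossings flows into $\mathcal B$, contrary to (C2). This proves the claim. Nearby orbits also leave $\overline{\mathcal B}$, so they have already met $A$. In both cases $\tau$ is upper semicontinuous.

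If $\tau(\beta)=\infty$, then (C1) gives a limit in $\overline{\mathcal B}$ made of closed geodesics. It is transverse to $\Gamma$ by (H1) and is a flat link by (H2). Hence it lies in $\mathcal B$. ∎

**3.3. Persistence.**

**Proposition 3.2.** *Let $\mathcal B$ satisfy* (H1) *and* (H2). *Suppose that for some $g_0\in\mathcal M_\Gamma$ it contains exactly one link $\alpha$ of closed geodesics, and that the components of $\alpha$ are nondegenerate. Then $\mathcal B$ is forced by $\Gamma$.*

*Proof.* Write $\Phi=\Phi_{g_0}$, let $L$ be total $g_0$-length, and put $\ell=L(\alpha)$. Fix $A_0=A(g_0,\varepsilon_0)$ with $\varepsilon_0<\varepsilon(g_0)$, and let $\tau_0$ be its exit time. By (C3), $\alpha\notin A_0$.

*Step 1: a local map to a sphere.* Describe links near $\alpha$ as normal graphs of functions $u$, and let $U_r=\{\|u\|_{C^2}<r\}$. Then
$$L(u)=\ell+\tfrac12Q(u)+o(\|u\|_{H^1}^2)\qquad\text{as }\|u\|_{C^1}\to0,$$
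where the index form $Q$ is nondegenerate. Let $N$ be the finite-dimensional sum of its negative eigenspaces, and let $\pi$ be the $L^2$ projection onto $N$. Choose $r$ so small that $\overline U_{2r}\subset\mathcal B\setminus A_0$ and $L\ge\ell$ on $\overline U_{2r}\cap\ker\pi$.

Let $\mathcal S=A_0\cup U_r\cup\{\beta\in X:L(\beta)<\ell\}$. Define $\psi:\mathcal S\to N\cup\{\infty\}$ by
$$\psi(u)=\frac{\pi u}{\min\{1,\;2-\|u\|_{C^2}/r\}}\quad\text{on }\mathcal S\cap U_{2r},\qquad \psi=\infty\ \text{ elsewhere}.$$
This is continuous, because $\pi u\ne0$ on $\mathcal S\cap\partial U_{2r}$.

*Step 2: extension to $X$.* There is $r'<r$ such that an orbit starting in $U_{r'}$ can leave $U_r$ only with $L<\ell$. If not, there are $\beta_i\to\alpha$ whose first exit times $t_i\to\infty$ satisfy $L(\Phi^{t_i}\beta_i)\ge\ell$. By (C1), a subsequence of $\Phi^{t_i-1}\beta_i$ converges to a point of $\overline U_r$ along whose orbit $L$ is constant. That point must be $\alpha$. Then $\Phi^{t_i}\beta_i\to\alpha$, a contradiction.

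By Lemma 3.1, every orbit reaches $A_0$ or enters $U_{r'}$. So each point of $X$ has a neighborhood and a time $t_*$ such that $\Phi^{\min(t,\tau_0(\beta))}\beta\in\mathcal S$ for all $\beta$ in the neighborhood and all $t\ge t_*$. Average these times with a partition of unity, and take the minimum with $\tau_0$. This gives a finite continuous function $\vartheta\le\tau_0$ with $\Phi^{\vartheta(\beta)}\beta\in\mathcal S$. Hence
$$\Psi(\beta)=\psi(\Phi^{\vartheta(\beta)}\beta)$$
is continuous on $X$ and equals $\infty$ on $A_0$.

*Step 3: a degree argument.* Let $g\in\mathcal M_\Gamma$. Choose $\varepsilon<\varepsilon(g)$, and then $\varepsilon_1<\varepsilon_0$, so that
$$A_1=A(g_0,\varepsilon_1)\subset A(g,\varepsilon)\subset A_0 .$$
On a small closed ball in $N$ we have $L<\ell$ away from $0$. The $\Phi$-orbits of its boundary points cannot approach $\alpha$, so they reach $A_1$. Attaching these orbit segments as a collar gives a map $j:(D,\partial D)\to(X,A_1)$ of a larger ball, with $L\circ j<\ell$ away from $0$.

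The map $\psi\circ j$ is the identity near $0$ and has no other zero. It therefore has degree one as a map $(D,\partial D)\to(N\cup\{\infty\},\infty)$. The homotopy $\psi\circ\Phi^{s\vartheta}\circ j$, $0\le s\le1$, shows that $\Psi\circ j$ has degree one too. When $N=0$, this just means that its value is $0$ rather than $\infty$.

Suppose $\mathcal B$ contained no link of closed $g$-geodesics. Then the exit time $\tau$ of $\Phi_g$ for $A(g,\varepsilon)$ would be finite and continuous. The maps $\Psi\circ\Phi_g^{s\tau}\circ j$ would deform $\Psi\circ j$ to the constant $\infty$, relative to $\partial D$. This is impossible. ∎

## 4. Fronts and braids

**4.1. Taut fronts.** Let $\mathbb T=(\mathbb R/\mathbb Z)^2$ have coordinates $(t,x)$. Call an embedding of $\mathbb T\times I$ in $T^1S^2$ *standard* if its complement consists of two solid tori, with meridians of class $(1,0)$ at the lower end and $(-1,2)$ at the upper end.

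Fix a standard embedding, and identify the interior of $I$ with $\mathbb R$, with coordinate $v$. Let $Y$ be the union of $\mathbb T\times\mathbb R$ with the lower solid torus. We picture $Y$ as obtained by collapsing each $t$-circle at $v=-\infty$. Its core is oriented by increasing $x$.

A *code* is a sequence of integers $(m_i)_{i\in\mathbb Z}$ with steps $0$ or $\pm1$ and with $m_{i+T}=m_i+S$ for some $T,S\ge1$. We take $T$ minimal. A *rest* is a maximal run of equal terms. A *front* with this code is a continuous, piecewise smooth function such that
$$x(t+T)=x(t)+S,\qquad |x(i)-m_i|<\tfrac12\quad(i\in\mathbb Z).$$
We also allow finitely many components, whose codes are not translates of one another. The *strands* of a front are the translates $x(t+p)-q$, $p,q\in\mathbb Z$, with the correspondingly translated codes.

A front is *taut* if the following two conditions hold.

* Distinct strands cross transversally: the one-sided derivatives of their difference are nonzero and have the same sign.
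* Between any two crossings of two strands there is an integer at which their codes differ.

A taut front lifts to a link in $\mathbb T\times\mathbb R$ by putting the steeper strand on top at each crossing.

**Lemma 4.1.** *Taut fronts with the same codes have isotopic lifts.*

*Proof.* This is a form of the uniqueness of minimal position; compare [16]. Round off the corners. The two fronts are homotopic in the complement $\mathbb T'$ of a small disc around $(0,\frac12)$. Give $\mathbb T'$ a hyperbolic metric with geodesic boundary.

In the universal cover of $\mathbb T'$, a taut front lifts to embedded lines with distinct axes, any two of which meet at most once. So it has the least number of crossings in its homotopy class. Apply curve shortening in the double of $\mathbb T'$. By (C2) no tangency occurs. By (C3) no singularity occurs, since there are no contractible subloops. Both fronts therefore deform through flat links to the same geodesic link, and so to each other.

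A continuous real choice of tangent angle lifts this deformation to an isotopy in $\mathbb T\times\mathbb R$. We must check that an angle starting in $(-\pi/2,\pi/2)$ also ends there. Each strand stays embedded in $\mathbb R^2$, so its tangent angle extends continuously to the angles of its secants. The secant over one period is constant during the deformation, which proves the claim. ∎

The goal of this section is the following.

**Proposition 4.2.** *For every oriented link $\Lambda\subset T^1S^2$ and every $n_0$, there are finitely many codes, all of whose rests have length at least $n_0$, such that every taut front with these codes lifts to a link isotopic to $\Lambda$.*

**4.2. A normal form for links.** Let $\sigma_j$ be the standard braid generators. Put $J_1=1$ and
$$J_j=\sigma_{j-1}\cdots\sigma_1\sigma_1\cdots\sigma_{j-1}.$$
The $J_j$ commute, and $\Delta_j^2=J_1\cdots J_j$ is the full twist on the first $j$ strands. For a permutation $s$ and a sign $\kappa$, let $\Pi_s^\kappa$ be the corresponding *permutation braid*: any two strands cross at most once, and all crossings have sign $\kappa$.

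**Lemma 4.3.** *Fix $\kappa=\pm1$. Every oriented link in $T^1S^2$ is isotopic to the closure, around the core of $Y$, of a braid*
$$J_1^{f_1}\cdots J_n^{f_n}\,\Pi_s^\kappa,\qquad f_j\in\mathbb Z.\tag{2}$$

*Proof.* We first use the familiar grid argument. Push the link into $\mathbb T\times\mathbb R$. Make its diagram polygonal, with sides parallel to the two meridians and lying on distinct circles. Arrange that all overpasses are parallel to the upper meridian.

A side parallel to the upper meridian can be slid across a meridian disc onto the complementary arc of its circle. So we may assume that $x$ increases on all such sides. It is constant on the others. After a small tilt, the link is the closure in $Y$ of a braid $b$ on $k$ strands.

Since $\Delta_k^2$ is central and $\Delta_k^{2\kappa}\sigma_j^{-\kappa}$ is a word in the $\sigma_i^\kappa$, we can write
$$b=\Delta_k^{2w}b_1\cdots b_r,\qquad b_i\in\{1,\sigma_1^\kappa,\dots,\sigma_{k-1}^\kappa\},$$
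with $r=2l+1$ odd.

Let $C\subset\mathbb T$ be a simple curve of class $(0,1)+l(-1,2)$. It meets the upper meridian once, so it is isotopic to the core of the upper solid torus. Hence it is isotopic to the curve with $l=0$, and so to the core of $Y$.

Inside $Y$, the curve $C$ is a closed torus braid on $r$ strands. For some integers $u$ and $0\le m<r$, it is therefore the closure of
$$\Delta_r^{2u}(\sigma_1^\kappa\cdots\sigma_{r-1}^\kappa)^m=\Delta_r^{2u}\Delta_m^{2\kappa}\,\Pi,$$
where $\Pi$ is the permutation braid of sign $\kappa$ moving the first $m$ strands past the others.

Replace each strand of $\Pi$ by a block of $k$ parallel strands. Insert $b_1,\dots,b_r$ into the $r$ blocks, in the order in which $C$ visits them. The result $\Pi'$ is again a permutation braid of sign $\kappa$. The closure of
$$\Delta_k^{2w'}\Delta_{rk}^{2u}\Delta_{mk}^{2\kappa}\,\Pi'$$
is a closed braid around $C$. Its pattern is $b_1\cdots b_r$ times a power of the full twist, and this power takes every value as $w'$ varies. Carry $C$ to the core of $Y$ and choose $w'$ appropriately. We obtain the closure of $b$, and the displayed braid has the form (2). ∎

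**4.3. Proof of Proposition 4.2.** Fix $n$, a permutation $s$ of $\{1,\dots,n\}$, and integers $e_1,\dots,e_n$. Choose $q_1>\dots>q_n$ with $q_n$ and all the gaps very large. Put $p_j=2q_j+e_j$, so that $p_1>\dots>p_n$ as well. Let block $j$ consist of

> a rest of length $p_j$, a step up, a rest of length $q_j$, a step down, a rest of length $q_j$, a step up.

Let block $s(j)$ follow block $j$. Each cycle of $s$ gives a code. By Lemma 4.1, it suffices to identify the lift of one taut front with these codes.

*An explicit front.* Let $\mu(t)=m_i$ for $|t-i|<\frac12$, and put
$$x(t)=\tfrac12\int_{\mathbb R}e^{-|t-t'|}\mu(t')\,dt',\qquad v=x' .$$
Then $x$ is $C^1$ and $x''=x-\mu$. Consider a rest at level $k$ occupying $[t_0,t_0+h]$, entered by a step $\epsilon$ and left by a step $\epsilon'$. On this interval,
$$x-k=-\bigl(\tfrac\epsilon2+o(1)\bigr)e^{t_0-t}+\bigl(\tfrac{\epsilon'}2+o(1)\bigr)e^{t-t_0-h},$$
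and hence
$$v^2-(x-k)^2=\epsilon\epsilon'e^{-h}(1+o(1)).\tag{3}$$
The errors are constant on the rest and tend to $0$ as $q_n\to\infty$. In particular $|x(i)-m_i|<\frac12$.

*The front is taut.* Let $y$ be the difference of two distinct strands, and let $\delta_i$ be the difference of their codes. On $I_i=[i-\frac12,i+\frac12]$ we have $y''=y-\delta_i$. If $\delta_i>0$, then $y(i)>0$. In that case no $t_1\in I_i$ can have $y(t_1)\le0$ and $y'(t_1)=0$, since this would give
$$y=\delta_i+(y(t_1)-\delta_i)\cosh(t-t_1)\le0\quad\text{on }I_i .$$

This observation and its mirror image exclude tangencies when $\delta_i\neq0$. A tangency where $\delta_i=0$ would propagate to the nearest interval with $\delta_i\ne0$, so it is excluded too.

Now suppose $y>0$ between two consecutive zeros. Its maximum there is attained in some $I_i$ with $\delta_i>0$. By the same observation, $y$ stays positive between the maximum point and $i$. So $i$ lies between the two zeros, as required.

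*The diagram.* Project the link $(t,x,v)$ to the annulus with coordinates $x\bmod1$ and $v$, and treat $t$ as a circle-valued height. By (3), the rests project to three families of $n$ nested hyperbolic arcs around the saddle $(0,0)$:

* the first rests pass above the saddle, moving right;
* the second rests pass to its left, moving down;
* the third rests pass to its right, moving up.

In each family, arc $j$ is the $j$th from the saddle. The arcs are joined near the corners $(\frac12,\pm\frac12)$, at times $t\equiv\frac12$. Crossings occur only near these corners.

Near a corner use the coordinates $\xi=v^2-x^2$ and $\eta=v^2-(x-1)^2$. Each strand there is L-shaped, with legs running from its vertex in the negative $\xi$ and $\eta$ directions. Two strands cross, exactly once, if and only if $\xi$ and $\eta$ order their vertices oppositely. The outgoing leg has the larger value of $t$. Thus all crossings at the upper corner have one sign, which we call $-\kappa$. Using (3) we read off the following.

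* At the first step up, $\xi\approx e^{-p_j}$ and $\eta\approx-e^{-q_j}$. All pairs cross, giving a half twist.
* At the step down, $\xi\approx\eta\approx-e^{-q_j}$. No pair crosses.
* At the second step up, $\xi\approx-e^{-q_j}$ and $\eta\approx e^{-p_{s(j)}}$. A pair crosses exactly when $s$ preserves its order. This is the braid $\Delta_n^{-\kappa}\Pi_s^\kappa$, where $\Delta_n$ is the half twist.
* In the quadrant $\xi,\eta<0$ of the upper corner, the bundle leaving the first step up passes once over the bundle entering the second.

Ignoring full turns in $t$, the link is thus a closed braid around a curve that circles the annulus once and has a single curl. This curve is isotopic to the core of $Y$. Removing the curl contributes a full twist.

*The turns in $t$.* Along each hyperbolic arc, $t$ increases by the length of the rest. These arcs have disjoint projections away from the corners. So an isotopy concentrates all the full turns near the vertices of the hyperbolas.

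Draw three disjoint paths that rise from $v=-\infty$ close to the line $x=0$, reach a small neighborhood of the saddle, and then cross one family each. The preimage of each path in $Y$ is a disc. Near this disc the strands rotate about its center on concentric circles, with strand $j$ on the $j$th circle. If strand $j$ makes $h_j$ turns, this inserts the braid $\prod J_j^{\pm h_j}$, with positions counted from the side of the saddle.

The sign is determined by the side from which the family crosses the path. For the three families, the directions of the path and of the strands are (up, right), (left, down) and (right, up). The first pair has the opposite orientation to the other two.

The half twist at the first step up carries the numbering from the saddle for the first family to that for the other two. The three insertions therefore combine to
$$\prod_j J_j^{\pm(p_j-2q_j)}=\prod_j J_j^{\pm e_j}.$$
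Altogether the link is the closure, around the core of $Y$, of
$$\Delta_n^{2u}\prod_jJ_j^{\pm e_j}\;\Pi_s^\kappa ,$$
where $u$, $\kappa$ and the sign do not depend on the data. Since $\Delta_n^2=J_1\cdots J_n$ and $n,s,e_j$ are arbitrary, every braid (2) occurs. Lemma 4.3 completes the proof. ∎

## 5. Existence theorems for closed geodesics

**5.1. Proof of Theorem 1.1.** Part (a) follows from Lemma 2.2. Let $\mathcal B$ be the type of a flat link of closed $g_0$-geodesics. Itineraries are constant on $\mathcal B$, so this link is the only one in $\mathcal B$, and its components are nondegenerate. Lemma 2.3 and Proposition 3.2 give (b). ∎

**5.2. Proof of Theorem 1.2.** Let $\Gamma$ consist of the three given geodesics. By Theorem 1.1 and Proposition 4.2, it suffices to realize any finite set of codes by a flat link of closed $g_0$-geodesics whose tangent lift is the lift of a taut front. Letting $n_0\to\infty$ then gives infinitely many flat link types for each $\Lambda$.

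*The geodesics.* Here $F$ is a pair of pants, and we take its boundary length, hence $a$, small. Enlarge $D_1,D_2$ by collars to disjoint rotationally symmetric discs $E_1,E_2$ with boundaries of length $1$. Let $\zeta$ be the simple common perpendicular joining them in $F$. Identify $S^2$ with an auxiliary sphere of revolution, isometrically on $E_1\cup E_2$, so that $\zeta$ lies on the meridian $\varphi=0$. We may assume that the parallels between $E_1$ and $E_2$ have length at least $1$.

Let $d(u,w)$ be the $g_0$-length of the geodesic near $\zeta$ from longitude $u$ on $\partial E_1$ to longitude $w$ on $\partial E_2$. It has a critical point at $0$. Near that point its Hessian is positive definite and $d_{uw}<0$. These properties hold uniformly as $a\to0$, since the geometry near $\zeta$ converges to that of a cusped pair of pants.

Let $\hat\Theta(c)$, $|c|<a$, be the analogue of $\Theta$ for $E_i$. The collar adds an increasing odd function of $c$, so Lemma 2.1 still holds. The corresponding function $\hat H$ is $a$-Lipschitz.

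Form (1) with $d$ and $\hat H$, and minimize it over a fixed small box around $0$. Each pair $(u_j,w_j)$ minimizes $d$ plus an $O(a)$-Lipschitz function, so it is $O(a)$. The minimum is thus interior. For any periodic sequence of integers $k_j$ we obtain a closed geodesic that visits $E_1$ and $E_2$ alternately, and is $O(a)$-close to $\zeta$ in between. Given a code, take
$$k=1\ \text{ in }E_2,\qquad k=1+m_{i+1}-m_i\ \text{ in the $i$th visit to }E_1 .$$

*The front.* Choose $c_1<a$ larger than all values of $|c|$ at these finitely many visits. On the auxiliary sphere, the set $\{|c|\le c_1\}\subset T^1S^2$ consists of geodesics that oscillate between $E_1$ and $E_2$. Let $t\in\mathbb R/\mathbb Z$ be a rotation invariant phase for the oscillation. Choose it so that $E_2$ is crossed for $|t|\le\frac18$ and $E_1$ for $|t-\frac12|\le\frac18$.

Between the discs put $x=\varphi/2\pi$. During a passage through $E_i$, let $x$ change linearly in $t$ by the total amount $\hat\Theta(c)/2\pi-1$. Then $(t,x,c)$ identifies $\{|c|\le c_1\}$ with $\mathbb T\times I$.

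The sets $\{c\le-c_1\}$ and $\{c\ge c_1\}$ are solid tori with meridian discs $\varphi=\text{const}$. The true change of longitude in a passage is $\hat\Theta(c)$ for $c>0$ and $\hat\Theta(c)-2\pi$ for $c<0$. Hence $x$ is homotopic to $\varphi/2\pi$ on the lower boundary and to $\varphi/2\pi-2t$ on the upper one. The embedding is therefore standard.

Between the discs, $(t,x,c)$ are coordinates on all vectors transverse to the parallels. Compressing $c$ there if necessary, we isotope the tangent lift of our geodesics into $\mathbb T\times I$. At each $t$, the slope $dx/dt$ increases with the height. For $|t-i|\le\frac38$ we have $x(t)=m_i+O(a)$. So our link is the lift of a front with the given codes. Its crossings are transverse, since tangent strands would come from the same geodesic and have the same code. All components have $c>0$ in $E_2$, so none is the reverse of another. They form a flat link.

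*Tautness.* Let $\delta$ denote the difference between two strands, ordered so that $\delta x$ becomes positive at a given crossing. We claim that $\delta x>0$ and $\delta c>0$ at every later junction, as long as the codes agree.

In a disc, $\delta c$ is constant and $\delta x$ moves in its direction. Between the discs, two arcs near $\zeta$ cross at most once, and
$$\delta c_{\rm in}=-A\,\delta u+B\,\delta w,\qquad \delta c_{\rm out}=-B\,\delta u+C\,\delta w .$$
Here $u,w$ are the initial and final longitudes. The coefficients come from an averaged Hessian of $d$, so $A,B,C>0$ and $AC>B^2$. A crossing between the discs has $\delta u\le0\le\delta w$, and hence $\delta c_{\rm out}>0$. If instead $\delta u\ge0$ and $\delta c_{\rm in}>0$, then $\delta w>0$ and $\delta c_{\rm out}>0$. This proves the claim.

Strands whose codes differ at $i$ cannot cross for $|t-i|\le\frac38$. A second crossing can therefore occur only after an integer at which the codes differ. So the front is taut.

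*Density and openness.* A conformal factor uniformly close to $1$ makes any given smooth circle a strictly stable closed geodesic. In a thin annulus around it, essential loops that reach the boundary are longer by a definite amount. This persists under $C^0$ small changes of the metric, and the shortest essential loop in the annulus is then a simple closed geodesic. Apply this to three small circles bounding disjoint discs. ∎

**5.3. Proof of Theorem 1.3.** Let $\Theta_*(c)$ be the longitude gained in one full oscillation by a $g_*$-geodesic with Clairaut constant $c\in(0,R)$. It tends to $2\pi$ as $c\to0$ and to $2\pi/\rho>4\pi$ as $c\to R$.

Replacing $ds^2+r^2d\varphi^2$ by $(1+\epsilon r^2)ds^2+r^2d\varphi^2$ gives $\partial_\epsilon\Theta_*>0$. By Sard's theorem, after an arbitrarily small such change $4\pi$ is a regular value of $\Theta_*$. At its first preimage $c_0$ we then have $\Theta_*'(c_0)>0$.

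Let $t$ be the phase of the oscillation. Let $x=\varphi/2\pi$ at $t=0$, and let $x$ change at the constant rate $\Theta_*(c)/2\pi-2$ along geodesics. As in §5.2, these coordinates give a standard embedding near $c=c_0$.

*Reduction to a twist map.* For $g$ close to $g_*$, the geodesics in this region solve an equation $x''=G(t,x,x')$ with $G$ small in $C^1$. Two solutions therefore meet at most once in any unit interval.

The return map to $t=0$ is an exact twist map. Extend its generating function to a periodic function $h(x,x')$ on $\mathbb R^2$, with $\partial_1\partial_2h$ uniformly negative, that is $C^2$ close to a fixed uniformly convex function of $x'-x$. There is $\eta>0$, independent of $g$, such that stationary sequences of $\sum h(x_i,x_{i+1})$ with all steps smaller than $\eta$ in absolute value are geodesics.

For a residual set of $g$, all closed geodesics are nondegenerate and their stable and unstable manifolds are transverse [7]. We may also require geometrically distinct prime closed geodesics to have distinct lengths; local conformal changes show that this is again a residual condition. Then $h(x,x)$ has a unique minimum point $z$ modulo $1$.

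Subtract from $h$ a constant and $\int_x^{x'}\partial_2h(y,y)\,dy$. This does not change minimizers. By the twist condition, we now have $h\ge0$, with equality only for $x=x'\in z+\mathbb Z$.

By Aubry–Mather theory [4, §5], there are sequences of least total action from $z$ to $z+1$ and from $z+1$ to $z$, and all such sequences are monotone. Their steps are smaller than $\eta$ when $g$ is close to $g_*$. Otherwise a limit would be a bounded stationary sequence of the integrable system with a nonzero step, whereas steps are constant in that system.

These sequences are therefore transverse homoclinic orbits, so there are only countably many. Translate $x$ so that $|z|<\frac12$ and none of them takes a value in $\frac12+\mathbb Z$.

*Realizing codes.* We use minimization with constraints, in the manner of Mather [17]. Given a code, minimize the action among sequences with $|x_i-m_i|\le\frac12$ whose period is a fixed multiple of $(T,S)$. We claim that if all rests are long enough, every minimizer satisfies
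$$|x_i-m_i|<\tfrac12,\qquad |x_{i+1}-x_i|<\eta.\tag{4}$$

If not, translate a failure to $i=0$ and take a limit as the rests grow. We get a sequence $y$ that violates (4) and minimizes on finite segments, subject to constraints given by a sequence $m$ with at most one nonzero step. Comparison with $z+m_i$ shows that $y$ has finite total action. Hence $y_i-m_i\to z$ as $i\to\pm\infty$, and $y$ has least total action among constrained sequences with these limits.

If $m$ is constant, then $y=z+m$. Otherwise a suitable translate of one of the monotone minimizers above satisfies the constraints. So $y$ is itself an unconstrained minimizer. In both cases $y$ satisfies (4), a contradiction.

Constrained minimizers are thus stationary, and they define closed geodesics. The constraints are preserved by taking pointwise minima and maxima. So the usual crossing argument [4, §3] shows that a minimizer of period $kT$ equals its translate by $(T,S)$. Consequently a minimizer of period $T$ also minimizes among all constrained variations of finite support.

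Suppose two strands had consecutive crossings, and their codes agreed at all the integers in between. There is at least one such integer. Exchange the values of the two sequences at these integers. This respects the constraints and, since $\partial_1\partial_2h<0$, does not increase their combined action. The new sequences are again minimizers and satisfy the constraints strictly, so they are stationary. But a stationary sequence is determined by two consecutive terms, a contradiction.

The front is therefore taut, and $g$ is universal by Proposition 4.2.

*Pinching.* Given $0<\delta<\delta'<1/4$, solve $r''=-Kr$ from a pole. Take $K=1$ until just before $s=\pi/2$, and then let $K$ drop quickly and smoothly to $\delta'$. Continue until $r'=0$, and reflect. The resulting sphere has $\delta'\le K\le1$, and its equator has radius $R$ as close to $1$ as we wish. Hence $\rho=R\sqrt{\delta'}<1/2$. All nearby metrics are $\delta$-pinched after scaling. ∎
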